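\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\umu}{\underline{\smash{\mu}}}
\newcommand{\urho}{\underline{\smash{\rho}}}
\newcommand{\ukappa}{\underline{\kappa}}
\newcommand{\utau}{\underline{\tau}}
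\newcommand{\ulambda}{\underline{\lambda}}
\newcommand{\defn}[1]{\textit{#1}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ud}{ud}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\title{A short proof of strong unirationality for $\GL$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bik, Draisma, Eggermont, and Snowden recently proved that every irreducible
$\GL$-variety is the image of an equivariant map from the product of an
irreducible finite dimensional variety and an affine space with linear
$\GL$-action. We give a short proof of this theorem, including the optimal
bound on the degree of the affine space. The only theorems on $\GL$-varieties
that we use are noetherianity and the shift theorem. The main step is a direct
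proof that mapping spaces are irreducible, which was previously known as a
consequence of the theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{s:intro}

\subsection{Overview}

We work over an algebraically closed field $K$ of characteristic~0. Families of
varieties of tensors, such as the forms of bounded border strength, can be
studied in all dimensions at once by means of $\GL$-varieties. Bik, Draisma,
Eggermont, and Snowden showed in \cite{polygeom} that a dense subset of an
irreducible $\GL$-variety can be parametrized by finitely many unconstrained
tensors together with a point of an irreducible finite dimensional variety.
Their \emph{strong unirationality theorem} \cite{unirat} says that one such
parametrization reaches every point. Its proof is long, and rests on the theory
of limits built in \cite{imgclosure}. Here we give a short proof that uses no
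result from \cite{imgclosure} or \cite{unirat}.

\subsection{\texorpdfstring{$\GL$}{GL}-varieties}

The group $\GL=\bigcup_n \GL_n(K)$ acts on $\bV=\bigcup_n K^n$. Given a finite
tuple of partitions $\umu=[\mu_1,\ldots,\mu_r]$, put
\[
\bV_{\umu}=\bS_{\mu_1}(\bV) \oplus \cdots \oplus \bS_{\mu_r}(\bV), \qquad
R_{\umu}=\Sym(\bV_{\umu}), \qquad \bA^{\umu}=\Spec(R_{\umu}),
\]
where the $\bS_{\mu_i}$ are Schur functors. The tuple is \defn{pure} if every
$\mu_i$ has positive size. We write $\Vert\umu\Vert$ for the largest size of a
$\mu_i$, or $0$ if $r=0$. By a \defn{$\GL$-variety} we mean a reduced closed
$\GL$-stable subscheme of some $\bA^{\umu}$. All maps are equivariant, and
ordinary varieties carry the trivial action.

\subsection{Main results}

Let $X$ be an irreducible $\GL$-variety. Its \defn{unirationality degree}
$\ud(X)$ is the least value of $\Vert\ulambda\Vert$ among dominant maps
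$C \times \bA^{\ulambda} \to X$ with $C$ a finite dimensional variety. We prove
the main theorem of \cite{unirat} in its sharp form
\cite[Theorem~7.1]{unirat}.

\begin{thma}[Strong unirationality] \label{thm:A}
There exist an irreducible affine variety $B$, a pure tuple $\umu$ with
$\Vert\umu\Vert=\ud(X)$, and a surjective map of $\GL$-varieties
$B \times \bA^{\umu} \to X$.
\end{thma}

For $B$ we take the \defn{mapping space} $\cM_{\umu}(X)$, the finite dimensional
affine variety of all maps $\bA^{\umu} \to X$. It is easy to choose $\umu$ so
that the evaluation map $\cM_{\umu}(X) \times \bA^{\umu} \to X$ is surjective.
The content of Theorem~\ref{thm:A} is therefore the following statement.

\begin{thma}[Irreducibility of mapping spaces] \label{thm:B}
For every pure tuple $\umu$, the variety $\cM_{\umu}(X)$ is irreducible.
\end{thma}

In \cite{unirat}, Theorem~\ref{thm:B} is derived from Theorem~\ref{thm:A}. We
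reverse the order.

\subsection{Sketch of proof} \label{ss:sketch}

The shift theorem provides a dominant map $\pi \colon E \to X$, which we call a
chart, where $E$ is the product of an irreducible variety and some
$\bA^{\urho}$. The maps $\bA^{\umu} \to X$ that factor through $\pi$ form an
irreducible family. We show in three steps that any
$\phi \colon \bA^{\umu} \to X$ lies in the closure of this family.

\textit{(a) Lifting to a chart.} The generic member of any dominant family of
maps $\bA^{\ukappa} \to X$ factors through $\pi$. This follows formally from the
definition of the shift (\S\ref{s:lift}).

\textit{(b) Extending across a divisor.} Let $W$ be an irreducible
$\GL$-variety, and let $D$ be a component of the zero locus of a non-zero
invariant function. Lift the affine coordinates of a chart of $D$ to $W$. A
dimension count shows that the lifts are, generically, affine coordinates on a
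chart of $W$. This yields a dominant family of maps $\bA^{\ukappa} \to W$ that
specializes to a dominant family of maps $\bA^{\ukappa} \to D$
(\S\ref{s:divisor}).

\textit{(c) Deforming a map.} Apply (b) to the deformation of
$\bA^{\umu} \times X$ to the normal cone of the graph of $\phi$. One can choose
$D$ to dominate $\bA^{\umu}$, and then $\bA^{\ukappa} \to D \to \bA^{\umu}$ has a
section. Restricting the family along this section gives a deformation of
$\phi$, whose generic member factors through $\pi$ by~(a) (\S\ref{s:proofs}).

\subsection{Relation to earlier work}

The proof in \cite{unirat} enlarges the image of a dominant map one point at a
time. It starts from the limit theorem of \cite{imgclosure}, and uses spaces of
Laurent polynomials, resolution of singularities, Jouanolou's trick, families of
curves with a prescribed jet, a structure theorem for the top degree part, and
an induction on embedding degree. None of these is needed here, nor are the
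decomposition theorem and Chevalley's theorem for $\GL$-varieties.

Several of our steps have precedents, although we prove all of them in full.
Proposition~\ref{prop:cover} is the surjective unirationality theorem with
reducible base from \cite{polygeom}, and Lemma~\ref{lem:proj} is a form of
\cite[Proposition~6.1]{polygeom}. Theorem~\ref{thm:divisor} is a valuative
version of unirationality for pairs of codimension one
\cite[\S3.1]{imgclosure}, which is proved there through a shift theorem for maps
of relative dimension one. The idea of reaching codimension one by a blow-up
also comes from \cite{imgclosure}; we use its affine counterpart, deformation to
the normal cone \cite[Chapter~5]{fulton}. The overall plan, in which every map
is deformed into one evident component, is familiar from geometric proofs of
Kolchin's irreducibility theorem for arc spaces \cite[Chapter~IV]{kolchin}. Our
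contribution is the short proof of (b), and the use of (a) and (c) to pass from
it directly to Theorem~\ref{thm:B}.

\subsection{Notation}

Rings and fields are $K$-algebras. Unadorned tensor products and transcendence
degrees are taken over $K$. We also use:
\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[{$K[X]$}] the ring of regular functions on $X$
\item[$A\{V\}$] the value of $A$ on a vector space $V$ (\S\ref{ss:functor})
\item[$A_0$] the invariants of $A$, that is, its part of degree $0$
\item[$\delta_{\umu}(m)$] the dimension of $\bV_{\umu}\{K^m\}$
\item[$\Sh_n A$] the $n$th shift of $A$ (\S\ref{ss:shift})
\end{description}

\section{Background on \texorpdfstring{$\GL$}{GL}-varieties} \label{s:bg}

This section sets up the formalism of \cite[\S2]{polygeom} and states the two
theorems that we quote.

\subsection{\texorpdfstring{$\GL$}{GL}-algebras as functors} \label{ss:functor}

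A \defn{polynomial representation} is a direct sum
$M=\bigoplus_\lambda M_\lambda \otimes \bS_\lambda(\bV)$, where the $M_\lambda$
are multiplicity spaces. Such representations are semisimple, and are graded by
placing $\bS_\lambda(\bV)$ in degree $|\lambda|$. Put
$M\{V\}=\bigoplus_\lambda M_\lambda \otimes \bS_\lambda(V)$. This is functorial
in the vector space $V$, and it is exact and compatible with tensor products in
$M$. If $\umu$ has at least one entry, then
$\delta_{\umu}(m)=\dim \bV_{\umu}\{K^m\}$ is a non-zero polynomial in $m$ of
degree $\Vert\umu\Vert$.

A \defn{$\GL$-algebra} is a commutative algebra $A$ in the category of
polynomial representations. It is the union of the subalgebras $A\{K^m\}$, and
each of these is a retract of $A$. Homomorphisms of $\GL$-algebras are always
equivariant. We call $A$ a \defn{$\GL$-domain} if it is a domain generated by a
subrepresentation of finite length. These are the coordinate rings of the
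irreducible $\GL$-varieties, and for them each $A\{K^m\}$ is a finitely
generated domain. If $X=\Spec(A)$ we write $X\{V\}=\Spec(A\{V\})$.

\subsection{Noetherianity}

\begin{theorem}[\cite{draisma}] \label{thm:noeth}
Every descending chain of closed $\GL$-subvarieties of a $\GL$-variety
stabilizes.
\end{theorem}

As is well known, it follows that a $\GL$-variety $Y$ has finitely many
irreducible components, all $\GL$-stable. Indeed, suppose $a,b \in K[Y]$ are
non-zero and $ab=0$. For large $m$, each component of $Y\{K^m\}$ is stable under
the connected group $\GL_m$, and $a$ or $b$ vanishes on it. Hence $(ga)(g'b)=0$
for all $g,g' \in \GL$. So a reducible $Y$ is the union of two proper closed
$\GL$-subvarieties, and noetherian induction applies.

\subsection{Shifts and charts} \label{ss:shift}

The \defn{shift} of a $\GL$-algebra $A$ is $\Sh_n A=A\{K^n \oplus \bV\}$, with
$\GL$ acting through $\bV$. It is a $\GL$-domain if $A$ is. The summand $\bV$
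gives an embedding $A \subset \Sh_n A$. The summand $K^n$ gives an isomorphism
$A\{K^n\} \to (\Sh_n A)_0$, which we denote by $h \mapsto h'$.

\begin{theorem}[Shift theorem, {\cite[Theorem~5.1]{polygeom}}] \label{thm:shift}
For every $\GL$-domain $A$ there exist $n \ge 0$, a non-zero $h \in A\{K^n\}$, a
pure tuple $\urho$, and an isomorphism of $\GL$-algebras
\[
(\Sh_n A)[1/h'] \cong S \otimes R_{\urho},
\]
where $S$ is a finitely generated algebra with trivial action.
\end{theorem}

Taking degree $0$ parts, we identify $S$ with the domain $A\{K^n\}[1/h]$. Let
$E=\Spec(S) \times \bA^{\urho}$. We call the dominant map
$\pi \colon E \to \Spec(A)$ induced by $A \subset \Sh_n A$ a \defn{chart}.
Evaluating the isomorphism on $K^m$ gives
\begin{equation} \label{eq:dim}
\dim A\{K^{n+m}\}=\dim A\{K^n\}+\delta_{\urho}(m) \qquad \text{for all } m \ge 0.
\end{equation}
A shift of $S \otimes R_{\urho}$ is again an algebra of this shape. The theorem
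therefore holds for every sufficiently large $n$, with $S$ and $\urho$ depending
on $n$.

\subsection{Mapping spaces} \label{ss:map}

Let $\umu$ be pure. Each graded piece of $R_{\umu}$ then has finite length, so
$H=\Hom_{\GL}(\bV_{\ulambda},R_{\umu})$ is finite dimensional for every
$\ulambda$. For a ring $T$ with trivial action, homomorphisms
$R_{\ulambda} \to T \otimes R_{\umu}$ correspond to elements of $T \otimes H$.
If $X \subset \bA^{\ulambda}$ is a $\GL$-variety, then vanishing on the ideal of
$X$ is a system of polynomial conditions on $H$. These define a reduced closed
subvariety $\cM_{\umu}(X) \subset H$. For reduced $T$, its $T$-points are the
homomorphisms $K[X] \to T \otimes R_{\umu}$. In particular, there is an
evaluation map $\cM_{\umu}(X) \times \bA^{\umu} \to X$, and every map
$C \times \bA^{\umu} \to X$ with $C$ an affine variety factors through it.

Since $(T \otimes R_{\umu})_0=T$, the source of a chart satisfies
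$\cM_{\umu}(E)=\Spec(S) \times \cM_{\umu}(\bA^{\urho})$. The second factor is an
affine space, so $\cM_{\umu}(E)$ is irreducible.

\section{Lifting to a chart} \label{s:lift}

Let $X=\Spec(A)$ be an irreducible $\GL$-variety, and let $\pi \colon E \to X$
be a chart, with $n$ and $h$ as in Theorem~\ref{thm:shift}. We show that maps
and points lift to $E$ as soon as $h$ does not vanish on them.

\subsection{Lifting maps}

\begin{lemma} \label{lem:lift}
Let $F$ be a field, let $\ukappa$ be a pure tuple, and let
$f \colon A \to F \otimes R_{\ukappa}$ be a homomorphism with $f(h) \ne 0$. Then
$f$ extends to $K[E]=(\Sh_n A)[1/h']$.
\end{lemma}

\begin{proof}
The two projections of $K^n \oplus \bV$ induce a map
$\bV_{\ukappa}\{K^n \oplus \bV\} \to \bV_{\ukappa}\{K^n\} \oplus \bV_{\ukappa}$,
and hence a homomorphism
$\Sh_n R_{\ukappa} \to R_{\ukappa}\{K^n\} \otimes R_{\ukappa}$, where $\GL$ acts
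trivially on the first factor. Because $\ukappa$ is pure, this homomorphism
restricts to the identity on each of the subalgebras
$(\Sh_n R_{\ukappa})_0=R_{\ukappa}\{K^n\}$ and $R_{\ukappa}$. Composing it with
$\Sh_n f$ gives
\[
\Sh_n A \longrightarrow F \otimes R_{\ukappa}\{K^n\} \otimes R_{\ukappa}.
\]
On $A$ this map is $f$, with values in the two outer factors. It sends $h'$ to
the non-zero polynomial $f(h) \in F \otimes R_{\ukappa}\{K^n\}$. Specialize the
variables of the middle factor to elements of $K$ at which this polynomial is
non-zero. The resulting homomorphism $\Sh_n A \to F \otimes R_{\ukappa}$ extends
$f$ and sends $h'$ into $F^\times$.
\end{proof}

\subsection{Lifting points}

\begin{proposition} \label{prop:cover}
There is a pure tuple $\umu$ with $\Vert\umu\Vert \le \ud(X)$ for which the
evaluation map $\cM_{\umu}(X) \times \bA^{\umu} \to X$ is surjective.
\end{proposition}

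\begin{proof}
Let $x \colon A \to \Omega$ be a point of $X$ with values in any field, and
suppose that $x(gh) \ne 0$ for some $g \in \GL$. The linear map
$K^n \oplus \bV \to \bV$ given by $(u,v) \mapsto gu+v$ induces a map of rings
$\Sh_n A \to A$ that is the identity on $A$ and sends $h'$ to $gh$. Its
composition with $x$ is an $\Omega$-point of $E$ above $x$. Thus the image of
$\pi$ contains the complement of a proper closed $\GL$-subvariety, namely the
zero locus of the orbit of $h$. By noetherian induction, $X$ is the union of the
images of finitely many charts $C_i \times \bA^{\urho_i} \to X_i$ of irreducible
closed $\GL$-subvarieties $X_i \subset X$.

Let $\umu$ be the concatenation of the $\urho_i$. The projections
$\bA^{\umu} \to \bA^{\urho_i}$ are surjective, and each composition
$C_i \times \bA^{\umu} \to C_i \times \bA^{\urho_i} \to X$ factors through the
evaluation map. So the evaluation map is surjective.

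Finally, take a dominant map $C \times \bA^{\ulambda} \to X$ with
$\Vert\ulambda\Vert=\ud(X)$, where we may assume $C$ affine. It is injective on
coordinate rings, so
\[
\dim X_i\{K^m\} \le \dim X\{K^m\} \le \dim C+\delta_{\ulambda}(m)=O(m^{\ud(X)}).
\]
Applying \eqref{eq:dim} to $X_i$ gives $\Vert\urho_i\Vert \le \ud(X)$ for all
$i$.
\end{proof}

\section{Extending across a divisor} \label{s:divisor}

\subsection{Statement of the result}

The next theorem is the precise form of step~(b) in \S\ref{ss:sketch}.

\begin{theorem} \label{thm:divisor}
Let $A$ be a $\GL$-domain, let $t \in A_0$ be non-zero, and let $\fq$ be a prime
of $A$ that is minimal over $t$. There exist a valuation ring $\cO$ whose
residue field $k$ has finite transcendence degree, a pure tuple $\ukappa$, and
an injective homomorphism
\[
\iota \colon A \to \cO \otimes R_{\ukappa}
\]
whose reduction $\bar\iota \colon A \to k \otimes R_{\ukappa}$ has kernel $\fq$.
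\end{theorem}

\subsection{Dominant maps of affine spaces}

We need one lemma. It says that a dominant map between pure affine spaces
becomes a projection after a change of coordinates.

\begin{lemma} \label{lem:proj}
Let $F$ be a field of finite transcendence degree, let $\ukappa$ and $\urho$ be
pure tuples, and let $f \colon R_{\ukappa} \to F \otimes R_{\urho}$ be an
injective homomorphism. Then, up to order, $\urho$ is the concatenation of
$\ukappa$ and a tuple $\utau$, and $f$ extends to an $F$-linear isomorphism of
$\GL$-algebras
\[
F \otimes R_{\ukappa} \otimes R_{\utau} \to F \otimes R_{\urho}.
\]
\end{lemma}

\begin{proof}
Let $\ell \colon F \otimes \bV_{\ukappa} \to F \otimes \bV_{\urho}$ be the
linear part of $f$. We claim that $\ell$ is injective. Suppose that $\lambda$
occurs $a>0$ times in $\ukappa$. By Schur's lemma, $\ell$ is given on
$\lambda$-isotypic parts by a matrix over $F$ with $a$ columns, say of rank $r$.
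Put $N=\dim \bS_\lambda(K^m)$. The images under $f$ of the $aN$ variables of
type $\lambda$ in $R_{\ukappa}\{K^m\}$ are algebraically independent over $K$.
Their linear parts span an $F$-space of dimension $rN$. Their other terms
involve only variables of degree less than $|\lambda|$, and
$R_{\urho}\{K^m\}$ has $O(m^{|\lambda|-1})$ of those. Therefore
\[
aN \le \trdeg F+rN+O(m^{|\lambda|-1}).
\]
Since $N$ is a polynomial in $m$ of degree $|\lambda| \ge 1$, we get $r=a$,
which proves the claim.

Choose a subtuple $\utau$ of $\urho$ such that $F \otimes \bV_{\utau}$ is a
complement to the image of $\ell$, and extend $f$ by the inclusion of
$R_{\utau}$. The extension is graded and has bijective linear part, so it is
surjective by induction on the degree. Evaluated on $K^m$, it is a surjection
between polynomial rings over $F$ in the same finite number of variables. Hence
it is also injective.
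\end{proof}

\subsection{Proof of Theorem~\ref{thm:divisor}}

\textit{\textbf{Step 1:} counting dimensions.} Let
$\fq=\fq_1,\fq_2,\ldots,\fq_s$ be the primes that are minimal over $t$. They are
$\GL$-stable, and their intersection is the radical of $tA$. As $A\{K^m\}$ is a
retract of $A$ containing $t$, the primes $\fq_i\{K^m\}=\fq_i \cap A\{K^m\}$
intersect in the radical of $tA\{K^m\}$. For large $m$ there are no containments
among them, so $\fq\{K^m\}$ is minimal over $t$. Krull's principal ideal theorem
then gives
\begin{equation} \label{eq:codim}
\dim A\{K^m\}=\dim\, (A/\fq)\{K^m\}+1.
\end{equation}

Choose $n$ so large that \eqref{eq:codim} holds for all $m \ge n$, and that
Theorem~\ref{thm:shift} holds with this $n$ for both $A$ and $A/\fq$. Call the
resulting tuples $\urho$ and $\ukappa$, respectively. Then
$\delta_{\urho}=\delta_{\ukappa}$ by \eqref{eq:dim} and \eqref{eq:codim}. Since
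$A \cap \Sh_n \fq=\fq$, it suffices to construct $\iota$ on $\Sh_n A$, so we
replace $(A,\fq)$ by $(\Sh_n A,\Sh_n \fq)$. Put $F=\Frac(A_0)$ and
$k_0=\Frac(A_0/\fq_0)$. We now have:
\begin{enumerate}[(i)]
\item $\trdeg F=\trdeg k_0+1$;
\item $F \otimes_{A_0} A \cong F \otimes R_{\urho}$ over $F$;
\item $k_0 \otimes_{A_0} (A/\fq) \cong k_0 \otimes R_{\ukappa}$ over $k_0$.
\end{enumerate}

\textit{\textbf{Step 2:} lifting coordinates.} The copy of $\bV_{\ukappa}$ in
(iii) is a finitely generated representation, so multiplication by a suitable
non-zero element of $A_0/\fq_0$ moves it into $A/\fq$. By semisimplicity it
lifts to a copy of $\bV_{\ukappa}$ in $A$. Let $z=(z_i)$ be a basis of this
lift. The residues of the $z_i$ modulo $\fq$ are algebraically independent over
$k_0$. In particular, the homomorphism
\[
R_{\ukappa} \to A \subset F \otimes_{A_0} A \cong F \otimes R_{\urho}
\]
is injective, and Lemma~\ref{lem:proj} applies to it. Since
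$\delta_{\urho}=\delta_{\ukappa}$, the tuple $\utau$ has no entries. Thus
$F \otimes_{A_0} A$ is the polynomial ring $F[z]=F \otimes R_{\ukappa}$.

\textit{\textbf{Step 3:} the coefficients are integral.} Any prime of any domain
is the center of a valuation ring of its fraction field
\cite[Theorem~10.2]{matsumura}. So let $(\cW,\fn)$ be a valuation ring of
$\Frac(A)$ with $A \subset \cW$ and $\fn \cap A=\fq$. Then $\cO=\cW \cap F$ is a
valuation ring of $F$ with maximal ideal $\fm=\fn \cap F$, and its residue field
$k$ satisfies $k_0 \subset k \subset \cW/\fn$.

Suppose that $c_1,\ldots,c_j \in \cO$ have residues that are algebraically
independent over $K$. Then $t,c_1,\ldots,c_j$ are algebraically independent over
$K$, as one sees by dividing a relation by the largest possible power of $t$ and
reducing modulo $\fm$. Hence $\trdeg k \le \trdeg F-1$, and (i) shows that $k$
is algebraic over $k_0$. The residues of the $z_i$ in $\cW/\fn$ are therefore
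algebraically independent over $k$.

Now let $a \in A$ be non-zero, and view it as an element of $F[z]$. Factoring
out a coefficient of least valuation, write $a=c\,p(z)$, where $c \in F^\times$
and $p \in \cO[z]$ is non-zero modulo $\fm$. By the independence just
established, $p(z)$ is a unit of $\cW$. Since $a \in \cW$, it follows that
$c \in \cO$, and that $a \in \fq$ if and only if $c \in \fm$. Thus
$A \subset \cO[z]$ and $\fq=A \cap \fm[z]$. We take $\iota$ to be this
inclusion. \qed

\section{Proofs of the main theorems} \label{s:proofs}

\subsection{Irreducibility of mapping spaces}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a chart $E \to X$, with associated function $h \in K[X]$. Let $\cN$ be the
closure of the image of $\cM_{\umu}(E) \to \cM_{\umu}(X)$. It is irreducible by
\S\ref{ss:map}, so it suffices to show that it contains every $K$-point of
$\cM_{\umu}(X)$. Let $\phi \colon K[X] \to R_{\umu}$ be such a point.

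\textit{\textbf{Step 1:} a divisor over the graph of $\phi$.} Let
$L \subset K[X]$ be a generating subrepresentation of finite length, and let $t$
be an invariant variable. Let
\[
A \subset K[t,t^{-1}] \otimes R_{\umu} \otimes K[X]
\]
be the subalgebra generated by $t$, by $R_{\umu}$, and by the fractions
$(x-\phi(x))/t$ for $x \in L$. This is a $\GL$-domain containing $K[X]$, and
\begin{equation} \label{eq:cong}
x \equiv \phi(x) \pmod{tA} \qquad \text{for all } x \in K[X],
\end{equation}
because this holds for $x \in L$. Applying $\phi$ to the last tensor factor
kills the fractions, and so maps $A$ to $K[t] \otimes R_{\umu}$. Setting $t=0$
afterwards gives a retraction $A \to R_{\umu}$. Its kernel is a prime containing
$t$, and hence contains a prime $\fq$ that is minimal over $t$. We have
$\fq \cap R_{\umu}=0$.

\textit{\textbf{Step 2:} a deformation of $\phi$.} Apply
Theorem~\ref{thm:divisor} to obtain
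$\iota \colon A \to \cO \otimes R_{\ukappa}$. Its reduction $\bar\iota$ has
kernel $\fq$, so is injective on $R_{\umu}$. By Lemma~\ref{lem:proj}, there is a
$k$-linear homomorphism
$\bar\sigma \colon k \otimes R_{\ukappa} \to k \otimes R_{\umu}$ such that
$\bar\sigma \circ \bar\iota$ is the identity on $R_{\umu}$. It corresponds to an
element of $k \otimes \Hom_{\GL}(\bV_{\ukappa},R_{\umu})$, and therefore lifts
to an $\cO$-linear homomorphism
$\sigma \colon \cO \otimes R_{\ukappa} \to \cO \otimes R_{\umu}$. The
composition
\[
K[X] \xrightarrow{\ \iota\ } \cO \otimes R_{\ukappa}
\xrightarrow{\ \sigma\ } \cO \otimes R_{\umu}
\]
defines a morphism $\gamma \colon \Spec(\cO) \to \cM_{\umu}(X)$. For
$x \in K[X]$, the congruence \eqref{eq:cong} gives
\[
\bar\sigma(\bar\iota(x))=\bar\sigma(\bar\iota(\phi(x)))=\phi(x).
\]
So $\gamma$ sends the closed point of $\Spec(\cO)$ to $\phi$.

\textit{\textbf{Step 3:} the generic member lifts.} Let $F=\Frac(\cO)$. Since
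$\iota$ is injective, $\iota(h) \ne 0$. By Lemma~\ref{lem:lift}, the
homomorphism $\iota \colon K[X] \to F \otimes R_{\ukappa}$ extends to $K[E]$.
Hence so does $\sigma \circ \iota \colon K[X] \to F \otimes R_{\umu}$. This
shows that $\gamma$ sends the generic point of $\Spec(\cO)$ into $\cN$. As $\cN$
is closed, it contains the whole image of $\gamma$, and in particular
$\phi \in \cN$.
\end{proof}

\subsection{Strong unirationality}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $\umu$ as in Proposition~\ref{prop:cover} and put $B=\cM_{\umu}(X)$. The
evaluation map $B \times \bA^{\umu} \to X$ is surjective, and the affine variety
$B$ is irreducible by Theorem~\ref{thm:B}. We have $\Vert\umu\Vert \le \ud(X)$
by the choice of $\umu$, and the opposite inequality holds by the definition of
$\ud(X)$.
\end{proof}

\end{document}
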